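# A product formula for b-functions of semi-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected reductive group act with a dense orbit on the product of a flag variety and a vector space. We express the b-functions of its semi-invariants as products $\prod_k k^{n_k}$ whose exponents are explicit character multiplicities. The formula covers all multiple flag varieties with a dense orbit, all connected reductive spherical subgroups, and all reductive prehomogeneous vector spaces. Scher's theorem on a triple flag variety of $SL_n$ is a special case, and we show that his polynomials generate the Bernstein–Sato ideals. We also give a closed gamma-product for every real Schur root of every acyclic quiver.

## 1. Introduction

### 1.1 Previous results

Kashiwara [Ka] computed the b-functions of the boundary of the big cell in a flag variety. Using his operators, Scher [Sc] treated the $SL_n$-invariant divisors in $SL_n/B\times SL_n/B\times\mathbb P^{n-1}$. He found $b_m(s)=A(s+m)/A(s)$, where $A$ is a product of $n^2$ gamma functions. He did not prove that $b_m$ generates the Bernstein–Sato ideal.

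For prehomogeneous vector spaces, b-functions have been computed family by family. The methods include microlocal calculus [SKKO, Ki] and structure theorems, decompositions and slices [Uk, L2]. For quivers, Sugiyama [Su] treated type $A$. Lőrincz [L1] gave a recursion for Dynkin quivers and for prehomogeneous dimension vectors of extended Dynkin quivers, together with a wild example where it fails. Recent work on Hodge and $V$-filtrations [LY] takes such b-functions as input. I know of no earlier formula valid for all reductive prehomogeneous vector spaces, or for all multiple flag varieties with a dense orbit.

### 1.2 Setting

Let $G$ be a simply connected semisimple complex group, possibly trivial, with Borel subgroup $B=TU$. Let $H$ be a connected reductive group with a homomorphism $H\to G\times GL(V)$. Put $Y=G/U\times V$ and
$$R=\mathbb C[Y]=\bigoplus_{\lambda,d} R_{\lambda,d},\qquad R_{\lambda,d}=\nabla(\lambda)\otimes S^dV^*.$$
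Here $\nabla(\lambda)$ is the induced module of highest weight $\lambda$. It is defined over $\mathbb Z$ and irreducible over $\mathbb C$. Likewise $R'=\mathbb C[G/U\times V^*]$ is the sum of the spaces $R'_{\lambda,d}=\nabla(\lambda^*)\otimes S^dV$, where $\lambda^*=-w_0\lambda$.

Write
$$h_\alpha(\lambda)=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad \kappa(\lambda)=\prod_{\alpha>0}(h_\alpha(\lambda)-1)!.$$
Choose primitive integral highest weight vectors $v_\lambda\in\nabla(\lambda)$ and lowest weight vectors $v'_\lambda\in\nabla(\lambda^*)$, multiplicatively in $\lambda$. Pair $\nabla(\lambda)$ with $\nabla(\lambda^*)$ invariantly so that $\langle v_\lambda,v'_\lambda\rangle=\kappa(\lambda)$, and pair $S^dV^*$ with $S^dV$ by differentiation. This pairs $R_{\lambda,d}$ with $R'_{\lambda,d}$.

Let $f_i\in R_{\lambda_i,d_i}$, $1\le i\le r$, be nonzero $H$-semi-invariants of weights $\sigma_i$. Write $f^s=\prod f_i^{s_i}$ and $\lambda_s=\sum s_i\lambda_i$, and similarly $d_s,\sigma_s$. Our only hypothesis is:

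**(M)** For every $s\in\mathbb N^r$, the character $\sigma_s$ has multiplicity one in $R_{\lambda_s,d_s}$.

This holds whenever the $f_i$ are sections of line bundles on a variety $G/P\times V$ with a dense $H$-orbit.

Let $f'_i\in R'_{\lambda_i,d_i}$ be a nonzero semi-invariant of weight $-\sigma_i$, and put
$$A(s)=\langle f^s,f'^s\rangle,\qquad b_m(s)=A(s+m)/A(s)\qquad(s,m\in\mathbb N^r).$$
By (M), $A(s)\ne0$. Section 2 shows that $b_m$ is a polynomial and that a differential operator $\partial(f'^m)$ on $Y$ satisfies
$$\partial(f'^m)f^{s+m}=b_m(s)f^s. \tag{1}$$
For the triple flag variety, $b_m$ is Scher's b-function. For $G=1$ it is Sato's.

We write $(x)_q=x(x+1)\cdots(x+q-1)$. The sign $\doteq$ denotes equality up to a nonzero constant, and $\sim$ denotes equality up to a factor $c_0c_1^{s_1}\cdots c_r^{s_r}$.

### 1.3 New results

Let $\chi(\mu)$ be the Weyl character of $G$, defined for every weight $\mu$ by Weyl's formula. Let $\mathsf S_d$ be the character of $S^dV^*$, zero for $d<0$. Put
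$$\mathsf p_k=\sum_{w\text{ weight of }V^*}e^{kw},\qquad \psi_k=\sum_{\beta\text{ root of }H}e^{k\beta},$$
counting weights with multiplicity. Let $[\,\cdot:\sigma]$ denote the multiplicity of $\sigma$ in a virtual character of $H$. For $k\ge1$ and $(\lambda,d,\sigma)=(\lambda_s,d_s,\sigma_s)$, define
$$N_k(s)=\Big[\ \mathsf S_d\sum_{\alpha>0,\ h_\alpha(\lambda)>k}\big(\chi(\lambda)+\chi(\lambda-k\alpha)\big)+\chi(\lambda)\big(\mathsf p_k\mathsf S_{d-k}-\psi_k\mathsf S_d\big)\ :\ \sigma\Big].$$
The weights of $R_{\lambda_s,d_s}$ have size $O(|s|)$, so $N_k(s)=0$ for $k>C(1+|s|)$ with $C$ constant. For $G=1$ the definition is simply $N_k(s)=[\mathsf p_k\mathsf S_{d-k}-\psi_k\mathsf S_d:\sigma]$.

**Theorem 1.** Assume (M).

(a) After rescaling the $f'_i$, all $b_m$ lie in $\mathbb Q[s]$, and there is a finite set of primes $\Sigma$ such that for all $s,m\in\mathbb N^r$,
$$b_m(s)=\prod_{k\ge1}k^{\,N_k(s+m)-N_k(s)}$$
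up to sign and powers of primes in $\Sigma$. This property determines the polynomial $b_m$ up to a constant.

(b) Each $b_m$ is a product of linear polynomials over $\mathbb Q$. For $r=1$, the multiplicity of $-a/e$ (in lowest terms, $e>0$) as a root of $b_1$ is
$$\sum_{j\ge1}\big(N_{jp}(s+1)-N_{jp}(s)\big)$$
for every sufficiently large $s$ such that $p=es+a$ is prime.

(c) Suppose that one of the following holds:

1. $H$ is diagonal in $G=H\times\dots\times H$, and $V=0$;
2. $H=SL_n$ is diagonal in $G=H\times\dots\times H$, and $V^*=\mathbb C^n$;
3. $G=1$, $V$ is a representation space of a quiver, and $H$ is its base-change group.

Choose $f_i,f'_i$ integral and primitive, and put $c_H=\prod_{\beta>0}\langle\rho_H,\beta^\vee\rangle$. Then there are no exceptional primes:
$$A(s)=\pm\, c_H^{-1}\prod_{k\ge1}k^{N_k(s)}.$$

For an open subset $Y'\subset Y$, let $B^m(Y')$ be the ideal of all $b\in\mathbb C[s]$ such that $bf^s\in\mathcal D[s]f^{s+m}$ locally on $Y'$. Put $Y^\circ=G/U\times(V\setminus0)$. Then $B^m(Y)$ and $B^m(Y^\circ)$ are the Bernstein–Sato ideals of our divisors on $G/B\times V$ and on $G/B\times\mathbb P(V)$. Both contain $b_m$, by (1).

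**Theorem 2.** If $b\in B^m(Y)$, then $b_m$ divides $b\prod_{\alpha>0}(h_\alpha(\lambda_s)+1)_q$ for $q\gg0$. If $V\neq0$, the same holds for $b\in B^m(Y^\circ)$ with the additional factor $(d_s+\dim V)_q$.

In particular $B^m(Y)=(b_m)$ when $G=1$, which for $r=1$ is known [Gy]. The factors attached to roots cannot be dropped in general. For $H=T\subset SL_2$ and $f=xy$, one has $b_1\doteq(s+1)^2$ although the divisor is smooth.

**Corollary 3.** For $SL_n/B\times SL_n/B\times\mathbb P^{n-1}$, $n\geq 2$, every ideal $B^m$ is principal and is generated by Scher's polynomial.

The last theorem gives the linear factors themselves for a large family. Let $Q$ be an acyclic quiver with vertex set $I$, symmetrised Euler form $(\ ,\ )$, simple roots $e_i$ and simple reflections $w_i$. Let $\mathbf d$ be a positive multiple of a real Schur root with full support. Take $G=1$, $V=\operatorname{Rep}(Q,\mathbf d)$ and $H=GL(\mathbf d)$.

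There are $r=|I|-1$ basic semi-invariants, with linearly independent weights [Sf]. Identify the character $\prod\det_i^{u_i}$ with the linear form $e_i\mapsto u_i$. Let $\delta$ be the weight of $\det V^*$, and put $\zeta_s=\sigma_s+\delta/2$.

Starting from $\mathbf d^0=\mathbf d$, choose vertices $i_t$ with
$$k_t=(\mathbf d^{t-1},e_{i_t})>0,\qquad \mathbf d^t=w_{i_t}\mathbf d^{t-1},$$
until a multiple of a simple root is reached. Put $\gamma_t=w_{i_1}\cdots w_{i_{t-1}}e_{i_t}$.

**Theorem 4.** For each $t$ there is a sign $\epsilon_t$ with $\epsilon_t\sigma_i(\gamma_t)\ge0$ for all $i$, and
$$A(s)\sim\prod_t\prod_{j=1}^{k_t}\Gamma\Big(\epsilon_t\zeta_s(\gamma_t)-\frac{k_t}2+j\Big).$$

Corollary 8 deduces a gamma-product for every product of partial flag varieties on which $SL_n$ has a dense orbit with finite stabiliser. Scher's variety is one of these.

To prove Theorem 1 we compute Gram determinants in two ways: on weight spaces, and along a good filtration. This step is closely related to the sum formula for tilting modules of Andersen and Kulkarni [AK]. The link between b-functions and pairings of invariants is already used in [Sc].

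## 2. The functional equation

For $\phi'\in R'$, let $\partial(\phi'):R\to R$ be the transpose of multiplication by $\phi'$. On $\mathbb C[V]$ these are the constant-coefficient differential operators.

On $G/U$ we use Kashiwara's theorem ([Ka]; see also [Sc, §4]). For each dominant $\mu$, it gives a $G$-equivariant map from $\nabla(\mu^*)$ to differential operators on $G/U$. These operators send $\nabla(\lambda+\mu)$ to $\nabla(\lambda)$, and the image $P_\mu$ of $v'_\mu$ satisfies
$$P_\mu v_{\lambda+\mu}=\frac{\kappa(\lambda+\mu)}{\kappa(\lambda)}\,v_\lambda .$$
The operator $\partial(v'_\mu)$ satisfies the same equation. Since $\operatorname{Hom}_G(\nabla(\mu^*)\otimes\nabla(\lambda+\mu),\nabla(\lambda))$ is one-dimensional, Kashiwara's map is $\partial$. Hence every $\partial(\phi')$ is a differential operator on $Y$.

For $s\in\mathbb N^r$, hypothesis (M) shows that $\partial(f'^m)f^{s+m}$ is a multiple of $f^s$. Pairing with $f'^s$ gives (1). The expression $f^{-s}\partial(f'^m)f^{s+m}$ is polynomial in $s$. So $b_m$ is a polynomial, and (1) holds with $s$ an indeterminate.

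## 3. Gram determinants of good lattices

Let $\mathcal O$ be the localisation of the ring of integers of a number field $F$ at a nonzero prime, with valuation $v$. We use split forms of our groups over $\mathcal O$. A lattice is *good* if it has a filtration whose quotients are induced modules $\nabla(\nu)$. We use three standard facts.

- **(G1)** A lattice is good if and only if its reduction is. A torsion-free quotient of a good lattice by a good sublattice is good [Ja, II.4.17, II.B.9].
- **(G2)** Tensor products of good lattices are good [Mat].
- **(G3)** $\operatorname{Ext}^1(\nabla(\nu),\nabla(\nu'))=0$ unless $\nu'<\nu$ [AK, Prop. 2.1, dualised].

For torus-stable lattices $M\subset W$ and $M'\subset W^*$, define
$$\operatorname{disc}(M,M')=\sum_\mu v\big(\det\langle M_\mu,M'_{-\mu}\rangle\big)\,e^\mu,$$
using any bases of the weight spaces.

Normalise the pairing of $\nabla(\nu)$ with $\nabla(\nu^*)$ to be perfect on extreme weight spaces. The lattice dual to $\nabla(\nu^*)$ is then the Weyl module $\Delta(\nu)\subset\nabla(\nu)$. Thus $-\operatorname{disc}$ records the lengths of the weight spaces of $\nabla(\nu)/\Delta(\nu)$. Jantzen's sum formula, valid for every split reductive group and every prime [AK, Cor. 4.2 and Thm. 4.6], says that this discriminant is
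$$J(\nu)=\sum_{\beta>0}\ \sum_{0<k<h_\beta(\nu)}v(k)\,\chi(\nu-k\beta). \tag{2}$$

**Proposition 5.** Let $W$ be an $H$-module over $F$ in which a character $\sigma$ has multiplicity one. Let $M\subset W$ and $M'\subset W^*$ be good lattices. Let $f\in M$ and $f'\in M'$ be primitive semi-invariants of weights $\sigma$ and $-\sigma$. Then
$$v\langle f,f'\rangle=[\operatorname{disc}(M,M'):\sigma]-\sum_{k\ge1}v(k)\,[\psi_k\operatorname{ch}W:\sigma]-v(c_H).$$

*Proof.* In this proof $\chi,\rho,\nabla$ refer to $H$. After twisting we may assume $\sigma=0$.

The weight $0$ is minimal among dominant weights. So we can list the highest weights of $W$ as $\nu_1=0,\nu_2,\dots$ in an order refining dominance. Let $W_i$ be the isotypic components and $m_i$ the multiplicities.

By (G3), the filtration $M\cap(W_1\oplus\dots\oplus W_i)$ has quotients $\nabla(\nu_i)^{m_i}$. We regard these as lattices in $W_i$. Replacing $M$ by their direct sum changes bases of weight spaces by unitriangular matrices, so it does not change the discriminant. The same holds for $M'$, with the weights $\nu_i^*$.

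By Schur's lemma, the pairing of $\nabla(\nu_i)^{m_i}$ with $\nabla(\nu_i^*)^{m_i}$ is the normalised pairing tensored with a matrix $a_i$. We may take $a_1=\langle f,f'\rangle$. Therefore
$$\operatorname{disc}(M,M')=\sum_i\big(v(\det a_i)\chi(\nu_i)+m_iJ(\nu_i)\big).$$
Taking the multiplicity of the trivial character, it remains to prove
$$[J(\nu):0]=\sum_kv(k)[\psi_k\chi(\nu):0]+\begin{cases}v(c_H)&\nu=0,\\0&\nu\ne0.\end{cases} \tag{3}$$

We have $\psi_k\chi(\nu)=\sum_\beta\chi(\nu-k\beta)$, summed over all roots. A term can contribute only if $|\nu+\rho-k\beta|=|\rho|$, for a Weyl-invariant norm. Moreover
$$|\nu+\rho-k\beta|^2-|\nu+\rho|^2=k|\beta|^2\big(k-h_\beta(\nu)\big).$$

If $\nu\ne0$, then $|\nu+\rho|>|\rho|$. Every contributing term then has $k<h_\beta(\nu)$, and hence $\beta>0$. These are exactly the terms allowed in (2).

If $\nu=0$, the contributing terms have $\beta>0$ and $k=h_\beta(0)$. Each contributes $-1$, and none occurs in (2). This proves (3). ∎

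The next lemma uses standard arguments; compare [AJ].

**Lemma 6.** Suppose $H\to G\times GL(V)$ is defined over $\mathcal O$. Suppose that the lattices $\Lambda^jV$, $\Lambda^jV^*$ and $\nabla(\omega)$, for the fundamental weights $\omega$ of $G$, are $H$-good. Then all $R_{\lambda,d}$ and $R'_{\lambda,d}$ are $H$-good.

*Proof.* Write $\lambda=\sum n_\omega\omega$. By (G2) and (G3) for $G$, the lattice $\bigotimes\nabla(\omega)^{\otimes n_\omega}$ maps onto $\nabla(\lambda)$, with kernel filtered by modules $\nabla(\mu)$, $\mu<\lambda$. Induction, with (G1) and (G2) for $H$, shows that $\nabla(\lambda)$ is $H$-good.

For $d\ge1$, the Koszul complex is a finite left resolution of $S^dV$ by the lattices $\Lambda^jV\otimes S^{d-j}V$, $j\ge1$. So $S^dV$ is good by induction on $d$, and likewise $S^dV^*$. Now apply (G2). ∎

## 4. Proof of Theorem 1

### 4.1 Valuations

Homomorphisms from a reductive group are rigid in characteristic zero [Mar]. After conjugation we may therefore assume that $H\to G\times GL(V)$ is defined over a Galois number field $F$ and preserves the standard maximal tori. By (M), we may take $f_i,f'_i$ over $F$.

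Outside the primes above a finite set $\Sigma$, the homomorphism is defined over $\mathcal O$ and the $f_i,f'_i$ are primitive. Each of the finitely many modules in the hypothesis of Lemma 6 is, over $F$, a direct sum of induced $H$-modules. After enlarging $\Sigma$, these decompositions hold over $\mathcal O$. Then all $R_{\lambda,d}$ and $R'_{\lambda,d}$ are good.

In the cases of part (c), we take $F=\mathbb Q$, and goodness holds at every prime. This follows from (G2), since symmetric powers of the standard module and of its dual are induced modules. For quivers we also use the Cauchy filtration of $S^d(E\otimes E')$, which is good [ABW].

The reductions of $R$ and $R'$ are domains, so $f^s$ and $f'^s$ are primitive. To apply Proposition 5, we compute the discriminant of $R_{\lambda,d}$ directly.

Our pairing on $\nabla(\lambda)$ is $\kappa(\lambda)$ times the normalised one. By (2) for $G$, its discriminant is
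$$\sum_kv(k)\sum_{\alpha>0,\ h_\alpha(\lambda)>k}\big(\chi(\lambda)+\chi(\lambda-k\alpha)\big).$$

Let $x_i$ be coordinates on $V$, of weights $\varpi_i$. The Gram matrix on monomials is diagonal, with entry $\prod a_i!$ at $x^a$. So the discriminant of $S^dV^*$ is
$$\sum_{|a|=d}\ \sum_i\sum_{k\le a_i}v(k)\,e^{\sum_j a_j\varpi_j}=\sum_kv(k)\,\mathsf p_k\mathsf S_{d-k}.$$

The discriminant of a tensor product is $\operatorname{disc}_1\operatorname{ch}_2+\operatorname{ch}_1\operatorname{disc}_2$, and discriminants commute with restriction to the torus of $H$. Proposition 5 now gives
$$v(A(s))=\sum_kv(k)N_k(s)-v(c_H) \tag{4}$$
for all $s$ and all primes not above $\Sigma$. This proves (c).

### 4.2 Proof of (a)

Call an element of $F^\times$ a $\Sigma$-unit if it is a unit at all primes not above $\Sigma$.

**Lemma 7.** Let $g$ be a quotient of two polynomials over $F$ without zeros on $\mathbb N^r$. If all values of $g$ on $\mathbb N^r$ are $\Sigma$-units, then $g$ is constant.

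*Proof.* By restricting to lines parallel to the axes, we may assume $r=1$. Write $g=P/P'$, where $P,P'$ have integral coefficients and are coprime over $F$.

Infinitely many primes divide the values of a nonconstant integer polynomial. If $PP'$ is nonconstant, apply this to its norm: infinitely many primes of $F$ divide some $P(s)P'(s)$. Only finitely many primes can divide both $P(s)$ and $P'(s)$ for some $s$, by Bézout's identity. So some $g(s)$ is not a $\Sigma$-unit. ∎

By (4) and Lemma 7, every Galois conjugate of $b_m$ is proportional to $b_m$. Hence $b_m/b_m(0)\in\mathbb Q[s]$.

Let $e_i$ be the standard basis of $\mathbb N^r$. Rescale $f'_i$ so that $b_{e_i}(0)=1$, enlarging $\Sigma$ accordingly. The identity
$$b_{m+m'}(s)=b_m(s)\,b_{m'}(s+m) \tag{5}$$
shows that all $b_m$ are then rational. The product formula follows from (4), and uniqueness from Lemma 7.

### 4.3 Proof of (b)

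We first recall the Ore–Sato argument; compare [Sc, Lemma 6]. Let $g$ be an irreducible factor of $b_{e_i}$ over $\mathbb C$. Let $\Lambda\subset\mathbb Z^r$ be the group of translations fixing $g$. Let $P_j\in\mathbb Z[\mathbb Z^r/\Lambda]$ record the multiplicities in $b_{e_j}$ of the translates of $g$.

By (5), $(t^{e_j}-1)P_i=(t^{e_i}-1)P_j$. The additive map $t^u\mapsto u$ gives $P_i(1)e_j=P_j(1)e_i$ in $\mathbb Z^r/\Lambda$. Since $P_i(1)>0$, the subgroup $\Lambda$ has corank at most one. A polynomial invariant under $\Lambda$ is invariant under its complex span. So $g\doteq\ell(s)+c$, with $\ell$ an integral linear form.

Choose $j$ with $\ell(e_j)\ne0$. By (a), all prime factors of $b_{e_i}(te_j)$ are $O(t)$. Nagell's theorem [Na] says that if $P\in\mathbb Z[t]$ is irreducible of degree at least two, then the largest prime factor of $P(1)\cdots P(t)$ is not $O(t)$. Hence $b_{e_i}(te_j)$ splits over $\mathbb Q$, and $c\in\mathbb Q$. By (5), every $b_m$ splits over $\mathbb Q$.

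For $r=1$, write $b_1\doteq\prod(e_is+a_i)$ with primitive integer factors. If $p=es+a$ is a large prime, it divides $e_is+a_i$ only when $a_i/e_i=a/e$. The required multiplicity is therefore $v_p(b_1(s))$. Every $k$ occurring in (a) is less than $p^2$, which gives the stated sum. ∎

## 5. Proof of Theorem 2

We first treat $Y^\circ$. Put $n=\dim V>0$.

**An integral formula.** Let $K\subset G$ be the standard maximal compact subgroup, and $\tau$ the antiholomorphic involution fixing it. Choose a representative $\dot w_0\in K$ of $w_0$ and a Hermitian form on $V$. The rule $\bar\phi(g)=\overline{\phi(\tau(g)\dot w_0)}$, together with the Hermitian form, defines an antilinear $K\times U(V)$-equivariant ring isomorphism $R\to R'$.

After conjugation, a maximal compact subgroup of $H$ maps into $K\times U(V)$. Then $f'_i\doteq\bar f_i$. Put
$$Z(s)=\int_{K\times S(V)}|f|^{2s}\qquad(\operatorname{Re}s_i>0),$$
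where $S(V)$ is the unit sphere and the measure is the invariant probability measure.

The forms $\langle\phi,\bar\phi\rangle$ and $\int|\phi|^2$ on the irreducible module $R_{\lambda,d}$ are proportional. On $v_\lambda x_1^d$ their values are, up to exponential factors,
$$\kappa(\lambda)\,d!\qquad\text{and}\qquad\frac1{\dim\nabla(\lambda)}\cdot\frac{d!\,(n-1)!}{(d+n-1)!}.$$
Weyl's dimension formula gives, for integral $s$,
$$A(s)\sim Z(s)\,(d_s+n-1)!\prod_{\alpha>0}h_\alpha(\lambda_s)!. \tag{6}$$
Thus
$$b_m(s)Z(s)=c_m(s)Z(s+m),\qquad c_m(s)\doteq(d_s+n)_{d_m}\prod_{\alpha>0}(h_\alpha(\lambda_s)+1)_{\langle\lambda_m,\alpha^\vee\rangle}. \tag{7}$$
Both sides are bounded by a polynomial times $e^{C\sum\operatorname{Re}s_i}$. By Carlson's theorem, applied to each variable in turn, (7) holds whenever all $\operatorname{Re}s_i>0$.

**Divisibility.** Let $b\in B^m(Y^\circ)$, so that locally $P(s)f^{s+m}=b(s)f^s$. For $q\in\mathbb N^r$ and $\operatorname{Re}s_i\gg0$, equation (1) gives
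$$P(s)\,\partial(f'^q)\big(f^{m+q}|f|^{2s}\big)=b(s)\,b_q(s+m)\,|f|^{2s}.$$
The left side is a holomorphic family of distributions on $\Omega_q=\{s:2\operatorname{Re}s_i>-q_i\text{ for all }i\}$. By a partition of unity, the right side extends holomorphically to $\Omega_q$ as a distribution on $Y^\circ$.

Test it against a nonzero, nonnegative, compactly supported, $K\times U(V)$-invariant smooth density. By the Iwasawa decomposition and homogeneity, the integral of $|f|^{2s}$ against this density is $Z(s)E(s)$, where $E$ is entire and positive on $\mathbb R^r$. By (5) and (7), the function
$$\frac{b(s)\,c_{m+q}(s)}{b_m(s)}\;Z(s+m+q)\,E(s)$$
is holomorphic on $\Omega_q$.

The last two factors are positive at real points of $\Omega_q$. By Theorem 1(b), for large $q$ each component of $\{b_m=0\}$ contains such a point. Hence $b_m$ divides $b\,c_{m+q}$, as claimed.

For $b\in B^m(Y)$, pull all functions and operators back to $V\oplus\mathbb C^M$ and repeat the argument. This replaces $n$ by $n+M$ and leaves $b_m$ unchanged. For large $M$, the factors $d_s+n+M+j$, $j\geq 0$, are prime to $b_m$, so they can be omitted. ∎

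## 6. Two evaluations of the formula

### 6.1 Scher's theorem and Corollary 3

Take $H=SL_n$, $G=H\times H$ and $V^*=\mathbb C^n$. By Pieri's rule, the invariants lie in the spaces $S_\pi^*\otimes S_\mu\otimes S^d\mathbb C^n$ with
$$\pi_1\ge\mu_1\ge\pi_2\ge\dots\ge\pi_n\ge\mu_n,\qquad d=|\pi|-|\mu|.$$
The $2n-1$ exponents $s$ are the consecutive differences in this chain.

Put $x_i=\pi_i-i$ and $y_i=\mu_i-i$. For arbitrary integral $\pi,\mu$, Weyl's formula shows that the trivial character occurs in $\chi(\pi)^*\chi(\mu)\mathsf S_{|\pi|-|\mu|}$ with multiplicity
$$E(x,y)=\det(\mathbf 1_{x_i\ge y_j}).$$
At our point this matrix is $(\mathbf 1_{i\le j})$. Changing an entry of $x$ replaces a row by one of the original rows or by zero. The same holds for $y$ and columns. So after two entries of $x$, or two of $y$, are changed, $E$ equals $1$ if the matrix is unchanged, $-1$ if the two rows or columns are exchanged, and $0$ otherwise.

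Fix $k$. Put $P_{ij}=\mathbf 1_{k\le x_i-y_j}$, $Q_{ij}=\mathbf 1_{k<y_i-x_j}$ and $Q_{i,n+1}=1$. The contributions to $N_k$ are as follows, with $i<j$ in the first three items.

- The first factor of $G$ gives $1+E(x-ke_i+ke_j,y)$ if $k<x_i-x_j$, and $0$ otherwise. In both cases this equals $1+P_{ii}Q_{j-1,j}-(1-P_{i,j-1})(1-Q_{ij})$.
- The second factor of $G$ and the root $e_j-e_i$ of $H$ together give $1$ if $k<y_i-y_j$, and $-E(x,y-ke_i+ke_j)$ otherwise. In both cases this equals $P_{ij}Q_{i,j+1}$.
- The root $e_i-e_j$ of $H$ gives $-P_{ii}Q_{j,j+1}$.
- The term $\mathsf p_k$ gives $\sum_iP_{ii}$.

Adding these,
$$N_k=\sum_iP_{ii}+\sum_{i<j}(P_{i,j-1}+Q_{ij})+\sum_{i<j}\Big(P_{ij}Q_{i,j+1}-P_{i,j-1}Q_{ij}+P_{ii}(Q_{j-1,j}-Q_{j,j+1})\Big).$$
For fixed $i$, the last sum telescopes to $P_{in}-P_{ii}$. So $N_k=\sum_{i\le j}P_{ij}+\sum_{i<j}Q_{ij}$, and Theorem 1(c) gives
$$A(s)=\pm\,c_H^{-1}\prod_{i\le j}(\pi_i-\mu_j+j-i)!\ \prod_{i<j}(\mu_i-\pi_j+j-i-1)!.$$
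This is Scher's product of gamma functions, with its exact constant.

Every factor of $b_m$ has linear part $\pm(\pi_i-\mu_j)$. For $n\geq 2$, none is proportional to a form $\pi_a-\pi_b$, $\mu_a-\mu_b$ or $|\pi|-|\mu|$. Theorem 2 therefore proves Corollary 3. ∎

### 6.2 Binary cubics

This classical case shows how fractional roots arise. Let $H=GL_2$, and let $f$ be the discriminant of binary cubics. The number $c(d,j)$ of independent covariants of degree $d$ and order $j$ has generating function
$$\frac{1+t^3u^3}{(1-t^4)(1-tu^3)(1-t^2u^2)}.$$
With $g(d,j)=c(d,j)-c(d,j-2)$, we have
$$N_k(s)=g(4s-k,3k)+g(4s-k,k)-g(4s,2k).$$
For $j\ge1$, the generating function gives
$$g(d,j)-g(d-4,j)=\mathbf 1_{j=d}-\mathbf 1_{j=3d-2}+\mathbf 1_{j=3d}-\mathbf 1_{j=3d+2}.$$
Theorem 1(a) yields $b_1(s-1)\doteq s\cdot2s\cdot3s\cdot(6s-1)(6s+1)/(6s)$. This is the known answer $b_1\doteq(s+1)^2(s+\frac56)(s+\frac76)$.

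## 7. Real Schur roots

We combine the castling computation of [L1] with Fourier transforms, which allow reflection at any vertex. The reflection step is a version, at generic parameter, of the quantised Lusztig–Maffei–Nakajima isomorphism [BL]. We prove what we need.

### 7.1 An ideal independent of orientation

Consider any orientation of $Q$ and any nonzero $\mathbf d\in\mathbb N^I$. Let $S$ be the ring of polynomial functions on $\mathbf d^\perp=\{\zeta:\zeta(\mathbf d)=0\}$. Let $D$ be the Weyl algebra of $V=\operatorname{Rep}(Q,\mathbf d)$.

For $\xi\in\mathfrak{gl}(\mathbf d)$, let $\xi_V\in D$ be its action on functions, and put
$$\zeta(\xi)=\sum_i\zeta(e_i)\operatorname{tr}\xi_i,\qquad \mu(\xi)=\xi_V+\tfrac12\delta(\xi).$$
Let $\mathcal M$ be the quotient of $D\otimes S$ by the left ideal generated by all $\mu(\xi)-\zeta(\xi)$, taken modulo $S$-torsion.

For integral $\sigma\in\mathbf d^\perp$, let $\mathcal M_\sigma$ be its space of semi-invariants of weight $\sigma$. Semi-invariant representatives $P$ satisfy $[\mu(\xi),P]=\sigma(\xi)P$. So the product
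$$\mathcal M_{-\sigma}\times\mathcal M_\sigma\to\mathcal M_0,\qquad (P',P)\mapsto P'(\zeta+\sigma)P(\zeta),$$
is well defined. Let $\mathcal J_\sigma$ be the span of its image.

Fourier transform along an arrow reverses that arrow. It preserves $\mu(\xi)$, which is a combination of symmetrised products $\frac12(x\partial+\partial x)$. Hence $\mathcal M_0$ and $\mathcal J_\sigma$ do not depend on the orientation.

### 7.2 The reflection step

Suppose $k=(\mathbf d,e_i)>0$ and $\mathbf d'=w_i\mathbf d\in\mathbb N^I$. Then $\mathbf d$ is not a multiple of $e_i$. Put $\zeta'=\zeta\circ w_i$, $\sigma'=\sigma\circ w_i$ and $u=\sigma(e_i)$. Let $\epsilon$ be the sign of $u$.

**Claim.** There is an $S$-linear identification $\mathcal M_0=\mathcal M'_0$, preserving $1$, under which
$$\mathcal J_\sigma=\prod_{j=1}^k\Big(\epsilon\zeta(e_i)-\frac k2+j\Big)_{|u|}\ \mathcal J'_{\sigma'}. \tag{8}$$

*Proof.* Dualising all vertex spaces negates $\zeta$ and $\sigma$, so we may assume $u\ge0$. Orient $Q$ so that $i$ is a source for $\mathbf d$ and a sink for $\mathbf d'$. Then
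$$V=\operatorname{Hom}(\mathbb C^a,E)\times V_0,\qquad V'=\operatorname{Hom}(E,\mathbb C^{a'})\times V_0,$$
with $a+a'=\dim E$ and $a-a'=k$. Put $l=\zeta(e_i)-\frac12\dim E$, a nonconstant element of $S$.

*Reduction by $GL_a$.* Let $D_a$ be the Weyl algebra of $\operatorname{Hom}(\mathbb C^a,E)$. Let $\bigoplus L_j$ be the graded algebra generated by the maximal minors $p_J$. For $h\in\mathbb Z$, let $\mathcal B_h$ be the part of weight $\det^h$ in
$$D_a[l]\Big/\sum_{\xi\in\mathfrak{gl}_a}D_a[l](\xi_V-l\operatorname{tr}\xi),$$
taken modulo $\mathbb C[l]$-torsion. Its elements induce maps $L_l\to L_{l+h}$ for integers $l\gg0$. We show that they are determined by these maps.

Suppose a class $P$ induces zero. The injective maps form a principal $GL_a$-bundle over the Grassmannian. There $P$ descends to a differential operator $\mathcal O(l)\to\mathcal O(l+h)$, polynomial in $l$. It vanishes, because sections of $\mathcal O(l)$ generate jets of any given order for $l\gg0$. Hence $L_qP=0$ for some $q$.

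By Capelli's identity, $\sum_Jp_J(\partial)p_J$ comes from the centre of $U(\mathfrak{gl}_a)$. It acts by $(z+a'+1)_a$ on any vector on which $\mathfrak{gl}_a$ acts by $z\operatorname{tr}$. On $L_jP$ we have $z=l+h+j$. Descending induction on $j$ now shows that $P$ is torsion, as required.

The first fundamental theorem of invariant theory, applied to symbols, describes these modules. The algebra $\mathcal B_0$ is the image of $U(\mathfrak{gl}(E))[l]$. We have $\mathcal B_u=L_u\mathcal B_0$ and $\mathcal B_{-u}=L_u(\partial)\mathcal B_0$, where $L_u(\partial)$ consists of the forms of degree $u$ in the $p_J(\partial)$.

An equivariant map $L_u^*\otimes L_{l+u}\to L_l$ is unique up to a scalar. For differentiation, the scalar is fixed by Cayley's identity
$$p_J(\partial)^up_J^{l+u}=\prod_{j=1}^a(l+j)_u\ p_J^l.$$

*Comparison with $V'$.* The same discussion applies to $\operatorname{Hom}(E,\mathbb C^{a'})$, with the same $l$. Let $\mathcal B'_h$ denote the operators raising the degree in the minors by $h$. Complementary minors identify the two graded algebras, with the $GL(E)$-action on $L_l$ twisted by $\det^l$. Therefore
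$$\mathcal B_0=\mathcal B'_0,\qquad\mathcal B_u=\mathcal B'_u,\qquad\mathcal B_{-u}=\prod_{j=a'+1}^a(l+j)_u\ \mathcal B'_{-u}, \tag{9}$$
where the last modules are regarded as maps $L_{l+u}\to L_l$. This also holds for $a'=0$, when each $L_l$ is a line and each $\mathcal B'_h$ is $\mathbb C[l]$.

*Reduction at the other vertices.* We obtain $\mathcal M_\sigma$ from $\mathcal B_u\otimes_{\mathbb C[l]}S\otimes D(V_0)$ by imposing the remaining relations $\mu(\xi)=\zeta(\xi)$, taking semi-invariants, and removing torsion. This uses the exactness of taking semi-invariants. The modules $\mathcal M_{-\sigma}$ and $\mathcal M_0$, and their primed versions, arise in the same way.

For $\xi$ at a vertex other than $i$, the twist by $\det^l$ and the change in $\delta$ give
$$\mu'(\xi)-\mu(\xi)=\Big(l+\frac{a+a'}2\Big)\operatorname{tr}_E\xi=\zeta(e_i)\operatorname{tr}_E\xi=\zeta'(\xi)-\zeta(\xi).$$
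So the remaining relations agree on the two sides. The weights also agree, since $\sigma'(\xi)-\sigma(\xi)=u\operatorname{tr}_E\xi$. Finally $l+a'=\zeta(e_i)-k/2$, so (9) gives (8). ∎

### 7.3 Proof of Theorem 4

If $\mathbf d$ is a multiple of a simple root, then $V=0$ and $\mathcal M_0=\mathcal J_\sigma=S$. Iterating (8), we get $\mathcal M_0=S$ and $\mathcal J_\sigma=(\beta_\sigma)$ for the given $\mathbf d$, where
$$\beta_\sigma=\prod_t\prod_{j=1}^{k_t}\Big(\operatorname{sgn}(\sigma(\gamma_t))\,\zeta(\gamma_t)-\frac{k_t}2+j\Big)_{|\sigma(\gamma_t)|}.$$

Return to the original orientation, and identify $S$ with $\mathbb C[s]$ by $\zeta=\zeta_s$. The operators $\mu(\xi)-\zeta_s(\xi)$ kill $f^s$, and $D[s]f^s$ has no $S$-torsion. So $Pf^s$ is defined for $P\in\mathcal M$.

Take $\sigma=\sigma_m$. The element $\partial(f'^m)f^m\in\mathcal J_\sigma$ acts on $f^s$ by $b_m$. Hence $\beta_\sigma$ divides $b_m$.

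Conversely, if $P\in\mathcal M_\sigma$, then $Pf^s/f^{s+m}$ is $H$-invariant, and so lies in $\mathbb C[s]$. It follows that $\beta_\sigma f^s\in D[s]f^{s+m}$. By Theorem 2, $b_m$ divides $\beta_\sigma$. Thus $b_m\doteq\beta_{\sigma_m}$.

By (5), $\deg b_m=\sum_tk_t|\sigma_m(\gamma_t)|$ is additive in $m$. Equality in the triangle inequality forces each $\sigma_m(\gamma_t)$ to have constant weak sign $\epsilon_t$ on $\mathbb N^r$. The gamma-product follows. ∎

### 7.4 Multiple flag varieties

Let $X$ be a product of partial flag varieties of $SL_n$ having a dense $SL_n$-orbit with finite stabiliser. To a factor with subspace dimensions $n_1<\dots<n_l<n_{l+1}=n$, attach the arm
$$\mathbb C^{n_1}\to\dots\to\mathbb C^{n_l}\to\mathbb C^n.$$
Together these arms form a star-shaped quiver $Q$. Its generic representation has a dense orbit and only scalar endomorphisms, so its dimension vector is a real Schur root.

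The non-injective maps have codimension at least two. Hence the equations $f_i$ of the invariant prime divisors of $X$ are the basic semi-invariants of $Q$. Let $A_Q$ be the gamma-product of Theorem 4. Let $A_X$ be the function $A$ for $G=SL_n\times\dots\times SL_n$ and $V=0$.

For each factor, choose $\pi\in\mathbb Z^n$, constant on the blocks of the flag, so that $f^s$ has degree $\pi_{n_a}-\pi_{n_a+1}$ in the Plücker coordinates of the $a$th subspace.

**Corollary 8.**
$$A_X(s)\sim A_Q(s)\prod_{\text{factors of }X}\ \prod_{\substack{i<j\\ j\notin\{n_1,\dots,n_{l+1}\}}}(\pi_i-\pi_j+j-i)!.$$

*Proof.* Put $Z(s)=\int_K|f^s|^2$. As in (6), $A_X\sim Z\prod(\pi_i-\pi_j+j-i)!$, with the product over all factors and all $i<j$. On the other hand, $A_Q(s)\sim\int|f^s(v)|^2e^{-|v|^2}dv$.

Apply the QR decomposition successively to the Gaussian matrices along an arm, moving each unitary factor into the next matrix. The last unitary factor is Haar distributed and independent of the triangular factors. The squared diagonal entries of the triangular factors are independent gamma variables. The $i$th one in the $a$th factor, $i\le n_a$, has shape $n_{a+1}-i+1$, and it occurs in $|f^s|^2$ with exponent $\pi_i-\pi_{n_{a+1}}$. Therefore
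$$A_Q\sim Z\prod_{\text{factors}}\ \prod_{a=1}^l\prod_{i\le n_a}(\pi_i-\pi_{n_{a+1}}+n_{a+1}-i)!.$$
Pairs $i<j$ within one block contribute only constants. Dividing the two expressions gives the result. ∎
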